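\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{Distinguishing Good Averaging Sequences from van der Corput Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{ABSTRACT}\end{center}

Bourgain showed that a set of recurrence need not be a van der Corput set. Mountakis extended this to strong recurrence, and Farhangi to $s$-nice recurrence. For every $s>2$ we construct a sequence $(r_n)$ along which the pointwise ergodic theorem holds in $L^2$, for which the averages of $\mu(A\cap T^{-r_n}A)$ always converge to a limit at least $\mu(A)^s$, and whose range is not a van der Corput set. The ratio $r_n/n$ can tend to infinity arbitrarily slowly, and the measure witnessing the failure has an atom of mass $(s-2)/(2s-2)$. The range of $s$, the growth rate and the mass of the atom are all best possible.

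\tableofcontents

\section{Introduction}

We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. A \emph{system} is a probability space $(X,\mathcal A,\mu)$ with a measure preserving map $T$.

\begin{definition}
A set $R\subseteq\N$ is a set of recurrence if, for every system and every $A$ with $\mu(A)>0$, some $r\in R$ has $\mu(A\cap T^{-r}A)>0$. It is a set of strong recurrence if $\limsup_{r\in R}\mu(A\cap T^{-r}A)$ is always positive, and a set of $s$-nice recurrence if this upper limit is always at least $\mu(A)^s$.
\end{definition}

\begin{definition}
A set $R\subseteq\N$ is a van der Corput (vdC) set if every probability measure $\sigma$ on $\T$ with $\widehat\sigma=0$ on $R$ has $\sigma(\{0\})=0$.
\end{definition}

Every vdC set is a set of recurrence \cite{KMF}. Bourgain \cite{Bou} disproved the converse. Answering a question of Bergelson and Lesigne \cite{BL}, Mountakis \cite{Mou} then found a set of strong recurrence which is not a vdC set. His measure $\sigma$ can have $\sigma(\{0\})$ larger than any given number below $1/3$. The best result so far is the following theorem of Farhangi.

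\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Far}}]\label{far}
Let $s>2$. There are a set $R$ of $s$-nice recurrence and a probability measure $\sigma$ with $\widehat\sigma=0$ on $R$ and $\sigma(\{0\})=\frac{s-2}{2s-2}$. No set of $s$-nice recurrence admits such a measure with a larger atom at $0$.
\end{theorem}

On the other hand, sets of $2$-nice recurrence are vdC sets, by Farhangi and Rodr\'iguez Mart\'in \cite[Theorem 2.2]{FRM}.

The sets of Mountakis and Farhangi are unions of finite blocks at widely separated scales, and recurrence is asserted only along a subsequence depending on the system. The classical examples, such as the squares and the shifted primes, do much more. They are large, they satisfy ergodic theorems, and they are recurrent on average in the following sense.

\begin{definition}[Cf. {\cite[Definition 8]{BL}}]
A set $R=\{r_1<r_2<\cdots\}$ is an averaging set of recurrence if, for every system and every $A$ with $\mu(A)>0$,
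\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu(A\cap T^{-r_n}A)>0 .
\]
\end{definition}

Bergelson and Lesigne introduced a subclass of the vdC sets, the density vdC sets, and showed that these are averaging sets of recurrence \cite[Proposition 3.7]{BL}. This suggests a question.

\begin{question}\label{q}
Is every averaging set of recurrence a density vdC set, or at least a vdC set? Does this hold if the set also satisfies the ergodic theorem and has almost linear growth?
\end{question}

We show that the answer is negative, with no loss in the constants of Theorem~\ref{far}.

\begin{theorem}\label{main}
Let $s>2$ and let $\omega:\N\to(0,\infty)$ tend to infinity. There is a set $R=\{r_1<r_2<\cdots\}\subseteq\N$ with the following properties.
\begin{enumerate}
\item[(i)] $r_n\le n\,\omega(n)$ for all large $n$.
\item[(ii)] For every system and every $f\in L^2(\mu)$, the averages $\frac1N\sum_{n\le N}f\circ T^{r_n}$ converge almost everywhere and in $L^2(\mu)$.
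\item[(iii)] For every system and every $A\in\mathcal A$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(A\cap T^{-r_n}A)\ge\mu(A)^s .
\]
\item[(iv)] There is a probability measure $\sigma$ with $\widehat\sigma=0$ on $R$ and $\sigma(\{0\})=\frac{s-2}{2s-2}$. In particular, $R$ is not a vdC set.
\end{enumerate}
\end{theorem}

By (iii), $R$ is a set of $s$-nice recurrence. The results quoted above therefore show that we cannot take $s=2$, and that the atom cannot be larger. The growth rate is optimal too, by the following simple consequence of Wiener's lemma.

\begin{proposition}\label{dense}
Suppose that $\liminf_N\frac1N\sum_{n\le N}\mu(A\cap T^{-r_n}A)>0$ for every system and every $A$ of positive measure. If $\{r_n\}$ is not a vdC set, then $r_n/n\to\infty$.
\end{proposition}

Like \cite{Bou,Mou,Far}, we build $R$ from finite models with a product structure. The idea of fixing an exact average over many coordinates, and of obtaining the exponent $s$ from reverse hypercontractivity, comes from the use of Hamming spheres and the density Frankl--R\"odl theorem in \cite{Far}. We replace the cube by a torus with the Poisson kernel. We also replace the independent scales of a Riesz product by frequencies that branch along a tree, and this makes the averages converge. Piecewise periodic good sequences were used by Buczolich \cite{Buc}, and sequences that are good in the mean and have uncountable spectrum were constructed by Cuny and Parreau \cite{CP}. Almost everywhere convergence comes from a maximal inequality in the spirit of Bourgain's multi-frequency lemma \cite{Bou2}. In our version the number of frequencies is unbounded, and only their $\Lambda(q)$ constant matters.

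Section~\ref{tools} contains the analytic background. In Section~\ref{proof} we prove Theorem~\ref{main} from a maximal inequality and two finitistic results. These are established in Sections~\ref{maxsec} and~\ref{finsec}.

\section{Tools from Fourier Analysis}\label{tools}

Let $\|t\|$ be the distance from $t$ to $\Z$, and regard $Q^{-1}\Z$ as a finite subgroup of $\T$. The kernel $D_M(t)=\frac1M\sum_{0\le n<M}e(nt)$ satisfies
\[
|D_M(t)|\le\frac1{2M\|t\|},\qquad \sum_{\lambda\in M^{-1}\Z}|D_M(t-\lambda)|^2=1 .
\]
A \emph{cosine polynomial on $S\subseteq\Z$} is a finite sum $P(t)=\sum_{r\in S\cap\N}b_r\cos2\pi rt$ with real coefficients. If its degree is at most $N$, then $\|P'\|_\infty\le2\pi N\|P\|_\infty$ by Bernstein's inequality. We write $\|h\|_A=\sum_m|\widehat h(m)|$.

A probability density $G$ on $\T$ is \emph{$\epsilon$-uniform} if $|\widehat G(m)|\le\epsilon$ for all $m\ne0$. A nonempty $p$-periodic set $B\subseteq\Z$ is \emph{$\epsilon$-uniform} if the mean of $e(rt)$ over $r\in B\cap[0,p)$ has modulus at most $\epsilon$ for all nonzero $t\in p^{-1}\Z$.

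For an integer vector $m$ put $|m|=\sum|m_i|$. For a finite set $\Theta\subseteq\T$ and $m\in\Z^\Theta$, put $m\cdot\Theta=\sum_\theta m_\theta\theta$, and define
\[
|t|_\Theta=\inf\{|m|:m\cdot\Theta=t\},\qquad\Theta^{(d)}=\{t:|t|_\Theta\le d\}.
\]
We call $\Theta$ \emph{$H$-free} if $m\cdot\Theta\neq0$ whenever $0<\max|m_\theta|\le H$. We write $r\Theta$ for the point $(r\theta)_{\theta\in\Theta}$ of $\T^\Theta$.

For $-1<\rho<1$, let $K_\rho$ be the operator on functions on $\T^n$ that multiplies $e(m\cdot x)$ by $\rho^{|m|}$. It is convolution with a product of Poisson kernels. We set $\rho^\infty=0$.

\begin{lemma}\label{hyp}
\textup{(a)} If $h$ has spectrum in $\{m\in\Z^n:|m|\le d\}$, then $\|h\|_4\le3^{d/2}\|h\|_2$.

\textup{(b)} If $h:\T^n\to[0,1]$ is smooth and $0<\rho<1$, then $\int h\,K_{-\rho}h\ge(\int h)^{2/(1-\rho)}$.
\end{lemma}

\begin{proof}
Put $\mathcal E(f,g)=\sum_m|m|\widehat f(m)\overline{\widehat g(m)}$ and $\Ent(f)=\int f\log f-\int f\log\int f$. Weissler \cite{Wei} proved that $\Ent(g^2)\le2\mathcal E(g,g)$ on $\T$, and this inequality tensorizes to $\T^n$. By Gross's theorem \cite{Gro} it gives $\|K_{1/\sqrt3}\,g\|_4\le\|g\|_2$, which implies (a).

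For (b) we recall the standard reverse argument; see \cite{MOS}. We may assume $h>0$. Put $g=K_{e^{-t}}h$ and $p=1-\rho e^{2t}$. While $p>0$,
\[
\Big(\int g^p\Big)\frac{d}{dt}\log\|g\|_p=-\frac{2(1-p)}{p^2}\Ent(g^p)-\mathcal E(g,g^{p-1}).
\]
The Stroock--Varopoulos inequality gives $-\mathcal E(g,g^{p-1})\ge\frac{4(1-p)}{p^2}\mathcal E(g^{p/2},g^{p/2})$, so the derivative is non-negative. Letting $p\to0$, we get $\exp\int\log K_{\sqrt\rho}h\ge\|h\|_{1-\rho}$. Now $K_{-\sqrt\rho}h$ is a translate of $K_{\sqrt\rho}h$. Jensen's inequality and $h^{1-\rho}\ge h$ give
\[
\int h\,K_{-\rho}h=\int K_{\sqrt\rho}h\,K_{-\sqrt\rho}h\ge\|h\|_{1-\rho}^2\ge\Big(\int h\Big)^{2/(1-\rho)}.\qedhere
\]
\end{proof}

We also need a special case of the Christ--Kiselev lemma.

\begin{lemma}[\cite{CK}]\label{ck}
Let $q>2$, and suppose that $\|\sum_{\lambda\in\Lambda}b_\lambda\chi_\lambda\|_q\le A\|b\|_2$ for all $b\in\ell^2(\Lambda)$. Then, for every nested family of subsets $\Lambda_k\subseteq\Lambda$,
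\[
\Big\|\max_k\Big|\sum_{\lambda\in\Lambda_k}b_\lambda\chi_\lambda\Big|\Big\|_q\le C_qA\|b\|_2 .
\]
\end{lemma}

\section{A Good Averaging Sequence that is not a van der Corput Set}\label{proof}

The set $R$ will be periodic on each of a sequence of long intervals. The next theorem supplies the periodic sets. Its essential feature is that $C$ and $\delta$ do not depend on $M$.

\begin{theorem}\label{block}
Let $\Phi\subseteq\T$ be a nonempty finite set of rationals, $\rho',\eta\in(0,1)$, $0<\epsilon<1/10$ and $a\in\N$. Let $B$ be a periodic $\epsilon$-uniform set and $G$ a smooth $\epsilon$-uniform density. There are $n\in\N$ and a multiple $C$ of $a$ for which the following holds. Let $\delta>0$ be small enough, and then let $M$ be any large enough common multiple of the period of $B$ and the denominators of $\Phi$. Put $Q=CM$. There are a set
\[
\Theta=\{\theta_{\phi,i}:\phi\in\Phi,\ 1\le i\le n\}\subseteq Q^{-1}\Z
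\]
and a $Q$-periodic set $S\subseteq B$ such that:
\begin{enumerate}
\item[(a)] $\|\theta_{\phi,i}-\phi\|\le\eta/M$, and $\Theta$ is $(1/\eta)$-free;
\item[(b)] $S$ has density in $[\delta/2,2\delta]$, and $r/(aM)\in\supp G$ for all $r\in S$;
\item[(c)] for $t\in Q^{-1}\Z$, the mean of $e(rt)$ over $r\in S\cap[0,Q)$ is $(-\rho')^{|t|_\Theta}+O(\epsilon)$, with an absolute constant;
\item[(d)] for every $\phi\in\Phi$ and every cosine polynomial $P$ on $S$,
\[
\Big|\frac1n\sum_{i=1}^nP(\theta_{\phi,i})+\rho'P(0)\Big|\le\eta\|P\|_\infty .
\]
\end{enumerate}
\end{theorem}

We call the points $\theta_{\phi,i}$ the \emph{children} of $\phi$. The errors in (d) will be absorbed by small extra masses. The following lemma lets us place these in a short arc and close to a grid, so that they do not destroy convergence.

\begin{lemma}\label{sieve}
Let $a>10$ be an integer and $0<h<1$. There are an arbitrarily large prime $p$, disjoint $p$-periodic $(1/a)$-uniform sets $B,B'$, a smooth $(1/a)$-uniform density $G$ and $\kappa\in(0,1)$ with the following property. Let $p\mid M$ and $aM\mid M'$, and let $I$ be an arc of length $h$. Let $P$ be a cosine polynomial of degree at most $M'/10$ on $\{r\in B:r/(aM)\in\supp G\}$. Then there is a probability measure $\beta$ on
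\[
\{t\in I\cap (M')^{-1}\Z:\|Mt\|\le1/a\}
\]
with $\int P\,d\beta\le-\kappa\|P\|_\infty$ and $\widehat\beta=0$ on $B'$.
\end{lemma}

Both results are proved in Section~\ref{finsec}. For the rest of this section we fix $s$ and $\omega$, and put $\rho=1-2/s$. Implied constants depend only on $\rho$.

\subsection{The construction}
Put $\epsilon_k=16^{-k-1}$. We start with
\[
\Theta_0=\{0\},\quad\theta_0^*=0,\quad J_{-1}=J_0=\emptyset,\quad B_0'=\Z,\quad Q_0=p_0=\delta_0=\eta_0=1,\quad w_0=w_1=\tfrac{1-\rho}2 .
\]
Stage $k\ge1$ consists of four steps.

\emph{Step 1.} Let $I_k$ be the arc of length $\epsilon_k/Q_{k-1}$ centred at $\theta^*_{k-1}$. Lemma~\ref{sieve}, with this length and $a=1/\epsilon_k$, gives $p_k>p_{k-1}$ and $B_k,B_k',G_k,\kappa_k$. Put
\[
w_{k+1}=\frac{w_k\kappa_k}4,\qquad\eta_k=\min\{\epsilon_k,\eta_{k-1}/2,w_{k+1}\},\qquad\rho_k=\frac{\rho}{1-w_{k-1}} .
\]
Then $\rho_k<1$ and $\rho_k=\rho+O(4^{-k})$.

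\emph{Step 2.} Apply Theorem~\ref{block} to $\Phi_k=\Theta_{k-1}\cup J_{k-2}$, with the parameters $\rho_k,\eta_k,\epsilon_{k-1}$ and $a=1/\epsilon_k$, the set $B_k\cap B'_{k-1}$ and the density $G_k$. This set is $\epsilon_{k-1}$-uniform by the Chinese remainder theorem. We obtain a constant $C_k\ge1/\epsilon_k$, and we fix an admissible $\delta_k\le\delta_{k-1}/(80k16^kC_k)$.

\emph{Step 3.} Only now do we choose $N_{k-1}$. We take a multiple of $Q_{k-1}p_{k-1}p_k$ with $N_{k-1}\ge16^kQ_{k-1}^2$. It should be so large that $M_{k-1}=10N_{k-1}$ is admissible in Theorem~\ref{block}, and that
\begin{equation}\label{omega}
\omega(n)\ge\max\{120C_k/\delta_{k-1},\,6/\delta_k\}\quad\text{for all }n\ge\delta_{k-1}N_{k-1}/4 .
\end{equation}
The theorem gives $Q_k=C_kM_{k-1}$, $\Theta_k$ and $S_k$. Let $\theta_k^*$ be a child of $\theta^*_{k-1}$.

\emph{Step 4.} If $k\ge2$, put $J_{k-1}=\{t\in I_{k-1}\cap M_{k-1}^{-1}\Z:\|M_{k-2}t\|\le\epsilon_{k-1}\}$.

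\smallskip
Finally we define
\[
R_k=S_k\cap[Q_k,N_k),\qquad R=\bigcup_{k\ge1}R_k .
\]
Note that $|R_k|\ge\delta_kN_k/4$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $r_n\in R_k$ with $k\ge2$, so that $n\ge\delta_{k-1}N_{k-1}/4$. If $r_n<3Q_k$, then $r_n/n\le120C_k/\delta_{k-1}$. Otherwise at least $r_n/(3Q_k)$ full periods of $R_k$ precede $r_n$, and $r_n/n\le6/\delta_k$. In both cases \eqref{omega} applies.
\end{proof}

\subsection{The measure $\sigma$}

\begin{claim}\label{dual}
Every cosine polynomial $P$ on $R$ satisfies $\min P\le-\rho P(0)$.
\end{claim}

\begin{proof}
Write $P=\sum_kP_k$, with $P_k$ a cosine polynomial on $R_k$. Given $\phi\in\Phi_l$, pass to a uniformly random child in $\Theta_l$, then to a random child of that point in $\Theta_{l+1}$, and so on. Let $\tau_{l,\phi}$ be the law of the limit point. This point lies within $2\eta_l/M_{l-1}$ of $\phi$. Bernstein's inequality gives
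\begin{equation}\label{before}
\Big|\int P_k\,d\tau_{l,\phi}-P_k(\phi)\Big|\le2\eta_l\|P_k\|_\infty\le\eta_k\|P_k\|_\infty\qquad(k<l).
\end{equation}
For $k\ge l$, condition on the position in $\Phi_k$, and use Theorem~\ref{block}(d) and then \eqref{before}. This gives
\begin{equation}\label{after}
\Big|\int P_k\,d\tau_{l,\phi}+\rho_kP_k(0)\Big|\le2\eta_k\|P_k\|_\infty\qquad(k\ge l).
\end{equation}

For $j\ge1$, apply Lemma~\ref{sieve} with $M=M_{j-1}$ and $M'=M_j$. We get a probability measure $\beta_j$ on $J_j$ with $\int P_j\,d\beta_j\le-\kappa_j\|P_j\|_\infty$. Since $R_{j+1}\subseteq B_j'$, it also satisfies $\int P_{j+1}\,d\beta_j=0$. Define probability measures
\[
\tau_0=\tau_{1,0},\qquad\tau_j=\int\tau_{j+2,\phi}\,d\beta_j(\phi),\qquad\tau=(1-w_1)\tau_0+\sum_{j\ge1}(w_j-w_{j+1})\tau_j .
\]

Fix $k$. The measures $\tau_0$ and $\tau_j$ with $1\le j\le k-2$ have total weight $1-w_{k-1}=\rho/\rho_k$, and \eqref{after} applies to them. We apply \eqref{before} to $\tau_k$, and to $\tau_{k-1}$ if $k\ge2$. The remaining measures have total weight $w_{k+1}$. Hence
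\[
\int P_k\,d\tau\le-\rho P_k(0)+\big(2\eta_k-(w_k-w_{k+1})\kappa_k+w_{k+1}\big)\|P_k\|_\infty .
\]
The bracket is at most $0$, because $\eta_k\le w_{k+1}$ and $(w_k-w_{k+1})\kappa_k\ge3w_{k+1}$. Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iv)]
Let $R'\subseteq R$ be finite. By Claim~\ref{dual} and the separation theorem, $(-\rho,\dots,-\rho)$ lies in the convex hull of the compact set $\{(\cos2\pi rt)_{r\in R'}:t\in\T\}$. Symmetrizing and taking a weak$^*$ limit, we obtain a probability measure $\nu$ with $\widehat\nu=-\rho$ on $R$. Let $\sigma$ be $(1+\rho)^{-1}$ times the sum of $\nu$ and a point mass $\rho$ at $0$. Then $\widehat\sigma=0$ on $R$, and $\sigma(\{0\})\ge\frac\rho{1+\rho}=\frac{s-2}{2s-2}$. Equality follows from Theorem~\ref{far} and part (iii), which is proved below.
\end{proof}

\subsection{Convergence}
We first record how the sets $\Theta_k$ fit together.

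\begin{claim}\label{tree}
Let $\lambda\in\Theta_l^{(d)}$. For $d<k<l$, the point $[\lambda]_k$ of $M_k^{-1}\Z$ nearest to $\lambda$ satisfies $\|\lambda-[\lambda]_k\|\le5d\epsilon_{k+1}/M_k$. Moreover, $[\lambda]_k\in\Theta_k^{(d)}$ for all but at most $3d$ of these $k$.
\end{claim}

\begin{proof}
It suffices to show that each $\theta\in\Theta_l$ lies within $5\epsilon_{k+1}/M_k$ of a point of $M_k^{-1}\Z$, and that this point is in $\Theta_k$ for all but three values of $k<l$. The claim then follows by adding at most $d$ such points with signs.

Trace the ancestors of $\theta$ back until we reach either $\Theta_0$ or a point $y\in J_j\subseteq\Phi_{j+2}$. If $\theta$ has an ancestor in $\Theta_k$, it is within $2\epsilon_{k+1}/M_k$ of that ancestor. Otherwise $k\le j+1$, and $\theta$ is within $2\epsilon_{k+1}/M_k$ of $y$. For $k=j,j+1$ we have $y\in M_k^{-1}\Z$. For $k=j-1$ we have $\|M_ky\|\le\epsilon_{k+1}$ by the definition of $J_j$. For $k\le j-2$ we have $\|y-\theta^*_{j-1}\|\le\epsilon_{k+1}/M_k$ and $\|\theta_{j-1}^*-\theta_k^*\|\le2\epsilon_{k+1}/M_k$, where $\theta_k^*\in\Theta_k$.
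\end{proof}

For $t\in\T$ let $t_k$ be a nearest point of $Q_k^{-1}\Z$. Define
\[
\Omega_{k,d}=\{t:t_k\in\Theta_k^{(d)}\},\qquad\Omega'_{k,d}=\{t:\operatorname{dist}(t,\Theta_k^{(d)})\le2^{-k}/M_k\}\subseteq\Omega_{k,d}.
\]
For $k<l$ we have $1/Q_l\le\epsilon_{k+1}/M_k$. So Claim~\ref{tree} shows that a point of $\Omega_{l,d}$ lies in $\Omega'_{k,d}$ for all but at most $3d$ values of $k\in(d,l)$. This has two consequences. First,
\begin{equation}\label{overlap}
\sum_{k>d}1_{\Omega_{k,d}\setminus\Omega'_{k,d}}\le3d+1 .
\end{equation}
Second, let $\ell(t)\in\{0,1,\dots,\infty\}$ be the least $d$ such that $t\in\Omega_{k,d}$ for infinitely many $k$. Then, for each $d$ and all large $k$,
\begin{equation}\label{stable}
t\in\Omega'_{k,d}\ \text{ if }d\ge\ell(t),\qquad t\notin\Omega_{k,d}\ \text{ if }d<\ell(t).
\end{equation}
For later use, note that if $t\notin\Omega_{k,d}$ then
\begin{equation}\label{away}
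\sum_{\lambda\in\Theta_k^{(d)}}|D_{M_k}(t-\lambda)|^2\le Q_k(Q_k/M_k)^2\le4^{-k}.
\end{equation}

Fix a system. By passing to a natural extension, we may assume that $Uf=f\circ T$ is unitary. Let $E(\cdot)$ be its projection-valued spectral measure on $\T$, and let $\sigma_f$ be the spectral measure of $f$. The next proposition is proved in Section~\ref{maxsec}.

\begin{proposition}\label{max}
For all $d\ge0$ and $f\in L^2(\mu)$,
\[
\Big\|\sup_{k>d}|E(\Omega'_{k,d})f|\Big\|_1=O\big((d+1)\rho^{-d/2}\big)\|f\|_2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\|f\|_2=1$. We show that the limit is
\[
f^*=\int(-\rho)^{\ell(t)}\,dE(t)f=(1+\rho)\sum_{d\ge0}(-\rho)^dE(\{\ell\le d\})f .
\]
Let $V_k$ be the mean of $U^r$ over $r\in S_k\cap[Q_k,2Q_k)$, and put $A_{k,u}=\frac1u\sum_{0\le i<u}U^{iQ_k}$. Then $A_{k,u}V_k$ is the average over the first $u$ periods of $R_k$. Below, $\sup_u$ refers to the range $16^k\le u<N_k/Q_k$. We claim that
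\begin{equation}\label{blocks}
\sup_u|A_{k,u}V_kf-f^*|\to0\quad\text{almost everywhere as }k\to\infty .
\end{equation}

Let $W_k=(1+\rho)\sum_{d\ge0}(-\rho)^dE(\Omega_{k,d})$. Its multiplier is $(-\rho)^{|t_k|_{\Theta_k}}$. By Theorem~\ref{block}(c), the multiplier of $V_k-W_k$ is $O(2^{-k})$ on the set where $\|Q_kt\|\le2^{-k}$. Off this set, the multiplier of $A_{k,u}$ has modulus at most $2^k/u$. Use the maximal ergodic theorem for $T^{Q_k}$ on the first part of the spectrum, and sum squares over $u$ on the second. This gives
\[
\big\|\sup_u|A_{k,u}(V_k-W_k)f|\big\|_2=O(2^{-k}).
\]
The terms of $W_k$ with $d\ge k$ contribute $O(\rho^k)$ to the maximal function, again by the maximal ergodic theorem. These errors are summable in $k$. So in \eqref{blocks} we may replace $V_k$ by the sum of the terms of $W_k$ with $d<k$.

For $d<k$ put $Y_{k,d}=\sup_u|A_{k,u}E(\Omega_{k,d})f-E(\Omega'_{k,d})f|$. If $g=E(\Omega'_{k,d})f$, then
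\[
\big\|\sup_u|A_{k,u}g-g|\big\|_2\le\frac{N_k}{Q_k}\|U^{Q_k}g-g\|_2\le2^{-k}.
\]
Hence $\|Y_{k,d}\|_2=O\big(2^{-k}+\|E(\Omega_{k,d}\setminus\Omega'_{k,d})f\|_2\big)$, and \eqref{overlap} gives $\sum_k\|Y_{k,d}\|_2^2=O(d+1)$. In particular, $Y_{k,d}\to0$ almost everywhere for each $d$.

Next, $E(\Omega'_{k,d})f\to E(\{\ell\le d\})f$ almost everywhere. Indeed, the sequence is eventually equal to this limit if $\sigma_f$ is carried by a set on which \eqref{stable} holds from a fixed $k$ onwards. Such $f$ are dense in $L^2$, and Proposition~\ref{max} extends the convergence to all $f$. Finally, the same estimates show that
\[
\sum_d\rho^d\sup_{k>d}\big(Y_{k,d}+|E(\Omega'_{k,d})f|\big)
\]
is integrable. Dominated convergence in $d$ now proves \eqref{blocks}.

Consider the indices $N$ for which $r_N$ is the last element of the $u$-th period of some $R_k$, with $u\ge16^k$. By \eqref{blocks}, the averages along $R$ converge almost everywhere to $f^*$ along these $N$. The choice of $\delta_k$ ensures that the first $16^k$ periods of $R_k$ contain at most $|R_{k-1}|/k$ elements. So the ratio of consecutive such $N$ tends to $1$. For $f\ge0$, monotonicity of the sums then gives convergence along all $N$, and the general case follows by linearity. Convergence in $L^2$ follows for bounded $f$, and then for all $f$ by density.
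\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $f=1_A$. By (ii), the limit exists and equals $\int(-\rho)^{\ell}\,d\sigma_f$. Let $F_k$ be the product Fej\'er kernel on $\T^{\Theta_k}$, with $\widehat F_k(m)=\prod_\theta(1-|m_\theta|/(k+1))_+$. For $x\in X$ and $y\in\T^{\Theta_k}$, put
\[
h_x(y)=\frac1{M_k}\sum_{0\le n<M_k}f(T^nx)F_k(y-n\Theta_k).
\]
The set $\Theta_k$ is $2k$-free and lies in $M_k^{-1}\Z$. Therefore the mean of $F_k(y-n\Theta_k)$ over $n$ is exactly $1$, and $0\le h_x\le1$. Also $\iint h_x\,dy\,d\mu=\mu(A)$. Lemma~\ref{hyp}(b), Jensen's inequality and the spectral theorem give
\[
\mu(A)^s\le\iint h_x\,K_{-\rho}h_x\,dy\,d\mu=\int\sum_m\widehat F_k(m)^2(-\rho)^{|m|}|D_{M_k}(t-m\cdot\Theta_k)|^2\,d\sigma_f(t).
\]
The points $m\cdot\Theta_k$ that occur are distinct, so the weights $|D_{M_k}(t-m\cdot\Theta_k)|^2$ sum to at most $1$. If $\ell(t)=d<\infty$, then by \eqref{stable} a single weight with $|m|=d$ tends to $1$, and its coefficient $\widehat F_k(m)$ tends to $1$. If $\ell(t)=\infty$, then by \eqref{away} the total weight of $\{|m|\le d\}$ tends to $0$ for each $d$. In both cases the integrand tends to $(-\rho)^{\ell(t)}$. Dominated convergence finishes the proof.
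\end{proof}

\begin{proof}[Proof of Proposition~\ref{dense}]
Suppose that $\widehat\sigma(r_n)=0$ for all $n$ and $b=\sigma(\{0\})>0$. Choose atoms $x_1,\dots,x_m$ of $\sigma$, including $0$, so that the other atoms have total mass below $b/2$. Let $B=\{r:\max_i\|rx_i\|\le1/4\}$. On $B$, the Fourier transform of the discrete part of $\sigma$ has real part at least $b/2$. So on $B\cap\{r_n\}$ the transform of the continuous part has modulus at least $b/2$. By Wiener's lemma, $B\cap\{r_n\}$ has density zero.

Let $T$ be the rotation of $\T^m$ by $(x_1,\dots,x_m)$, and let $A=[0,1/4]^m$. Then $A\cap T^{-r}A=\emptyset$ for $r\notin B$. The averages therefore tend to $0$ along any sequence of $N$ on which $r_N/N$ is bounded. By hypothesis there is no such sequence.
\end{proof}

Our proof of pointwise convergence relies on orthogonality, and we do not know the answer to the following question.

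\begin{question}
Can Theorem~\ref{main}(ii) be made to hold, with almost everywhere convergence, for all $f\in L^1(\mu)$?
\end{question}

\section{A Maximal Inequality}\label{maxsec}

\subsection{An abstract lemma}
We run the dyadic splitting of Rademacher and Menshov along a random clock. Higher integrability then removes the usual logarithmic loss.

\begin{lemma}\label{abstract}
Let $\F_1\subseteq\dots\subseteq\F_L$ be $\sigma$-algebras on a finite probability space. Let $\Pi_1,\dots,\Pi_L$ be commuting orthogonal projections on $L^2$, such that $\Pi_k$ commutes with multiplication by $\F_k$-measurable functions. Suppose that $\Pi_k\Pi_j=\Pi_k\Pi_i\Pi_j$ whenever $j\le i\le k$. Suppose also that, for some $q>2$ and all $i$ and $F$,
\begin{equation}\label{rh}
\E\Big(\max_{k\ge i}|\Pi_k\Pi_iF|^q\,\Big|\,\F_i\Big)^{1/q}\le A\,\E\big(|F|^2\,\big|\,\F_i\big)^{1/2}.
\end{equation}
Then $\|\max_k|\Pi_kF|\|_1\le C_qA\|F\|_2$.
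\end{lemma}

\begin{proof}
Let $D<\infty$ be the least constant such that $\|\sum_k\Pi_kg_k\|_2^2\le D^2\,\E\sum_k|g_k|$ whenever $\sum_k|g_k|\le1$ pointwise. By duality it suffices to show that $D\le C_qA$.

Fix such $g_k$. Put $z_k=\sum_{j\le k}\E(|g_j|\mid\F_j)$, with $z_0=0$. For an interval $I\subseteq[0,\infty)$ define
\[
g_k^I=\frac{|I\cap[z_{k-1},z_k]|}{z_k-z_{k-1}}\,g_k,\qquad H_I=\sum_k\Pi_kg_k^I,\qquad W_I=\sum_k|g_k^I|,\qquad m(I)=\E W_I,
\]
where $0/0=0$. These quantities are additive in $I$. We have $m(I)=\E|I\cap[0,z_L]|$ and $\|H_I\|_2\le D\,m(I)^{1/2}$.

Split a bounded interval $I$ at its midpoint $x$ into a left half $I^-$ and a right half $I^+$. Let $\tau$ be the first $k$ with $z_k\ge x$, and $\tau=L$ if there is none. On $\{\tau=i\}\in\F_i$ we have $g_j^{I^-}=0$ for $j>i$, and $z_k<x$ for $k<i$. So on this event the commutation hypothesis gives
\[
H_{I^-}=h_i:=\sum_{j\le i}\Pi_jg_j^{I^-},\qquad H_{I^+}=\sum_{k\ge i}\Pi_kg_k^{I^+},\qquad\E(W_{I^+}\mid\F_i)\le|I|.
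\]
Since $\Pi_kh_i=\Pi_k\Pi_ih_i$ for $k\ge i$,
\[
\langle H_{I^-},H_{I^+}\rangle=\sum_i\sum_{k\ge i}\big\langle\Pi_k\Pi_ih_i,\,1_{\{\tau=i\}}g_k^{I^+}\big\rangle .
\]
Put $\gamma=1/2-1/q>0$ and $q'=q/(q-1)$. As $W_{I^+}\le1$, on $\{\tau=i\}$ we have
\[
\E(W_{I^+}^{q'}\mid\F_i)^{1/q'}\le|I|^\gamma\,\E(W_{I^+}\mid\F_i)^{1/2}.
\]
The conditional H\"older inequality, \eqref{rh} and the Cauchy--Schwarz inequality now give
\[
|\langle H_{I^-},H_{I^+}\rangle|\le A|I|^\gamma\|H_{I^-}\|_2\,m(I^+)^{1/2}\le\tfrac12AD|I|^\gamma m(I).
\]
Thus $\|H_I\|_2^2\le\|H_{I^-}\|_2^2+\|H_{I^+}\|_2^2+AD|I|^\gamma m(I)$. We iterate this inequality. Because the space is finite, $\|H_{I'}\|_2=O(|I'|)$ with a constant independent of $I'$, so the remainder tends to $0$. Therefore
\begin{equation}\label{unit}
\|H_I\|_2^2\le(1-2^{-\gamma})^{-1}AD\,m(I)\qquad\text{when }|I|=1 .
\end{equation}

To sum over unit intervals, let $x\ge1$. Since $\{z_k>x\}\in\F_k$,
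\[
m([x,\infty))\le\E\sum_k1_{\{z_k>x\}}|g_k|\le\mathbb P(z_L>x)\le m([x-1,x)).
\]
It follows that $m([i,\infty))\le2^{-i}m([0,\infty))$ for integers $i\ge0$. Summing the square roots of \eqref{unit} over $I=[i,i+1)$, we obtain $D^2\le C_qAD$.
\end{proof}

\subsection{The proof of Proposition~\ref{max}}
Fix $d$ and $L>d$. All levels below lie in $(d,L]$, and we write $\Lambda_k=\Theta_k^{(d)}$. Give $Y=\{0,\dots,M_L-1\}$ the uniform probability measure. Call the sets $[iM_k,(i+1)M_k)\cap Y$ the \emph{$k$-intervals}. Define an orthogonal projection by
\[
\Pi_kF(n)=\sum_{\lambda\in\Lambda_k}e(\lambda n)\,\frac1{M_k}\sum_{n'\in J}F(n')e(-\lambda n'),
\]
where $J$ is the $k$-interval containing $n$.

\smallskip
\emph{Step 1: transference.} Let $e_t(n)=e(tn)$. If $t\in\Omega'_{k,d}$, then $\|\Pi_ke_t-e_t\|_2=O(2^{-k})$. If $t\notin\Omega_{k,d}$, then $\|\Pi_ke_t\|_2\le2^{-k}$ by \eqref{away}. Together with \eqref{overlap}, this gives
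\[
\sum_k\big\|\Pi_ke_t-1_{\Omega'_{k,d}}(t)\,e_t\big\|_2^2=O(d+1).
\]
Put $F_x(n)=f(T^nx)$. Integrating the last bound against $\sigma_f$, we get
\[
\sum_k\int_X\frac1{M_L}\sum_{n\in Y}\big|\Pi_kF_x(n)-(E(\Omega'_{k,d})f)(T^nx)\big|^2\,d\mu=O(d+1)\|f\|_2^2 .
\]
Since $T$ preserves $\mu$, it suffices to prove, uniformly in $L$, that
\begin{equation}\label{finite}
\big\|\max_k|\Pi_kF|\big\|_{L^1(Y)}=O\big((d+1)\rho^{-d/2}\big)\|F\|_{L^2(Y)} .
\end{equation}

\emph{Step 2: passing to digits.} Write $n=n_{d+1}+\sum_{d<j<L}n_{j+1}M_j$ in mixed radix. This identifies $Y$ with the group
\[
\Gamma=\Z/M_{d+1}\Z\times\prod_{d<j<L}\Z/(M_{j+1}/M_j)\Z .
\]
For $\lambda\in\Lambda_k$ put $[\lambda]_k=\lambda$. For $j<k$, let $y_j$ be $M_j$ times the real representative of $[\lambda]_{j+1}-[\lambda]_j$ of least modulus. Claim~\ref{tree} gives $|y_j|\le2^{-j}/8$. Then
\[
\chi_\lambda(n)=e([\lambda]_{d+1}n_{d+1})\prod_{d<j<k}e(y_jn_{j+1})
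\]
is a character of $\Gamma$, and
\begin{equation}\label{twiddle}
e(\lambda n)=\chi_\lambda(n)\prod_{d<j<k}e(y_jv_j(n)),\qquad v_j(n)=\frac{n\bmod M_j}{M_j}\in[0,1).
\end{equation}
Because the $y_j$ are small, $\chi_\lambda$ determines $\lambda$. For the same reason, $\chi_{\lambda_1}\chi_{\lambda_2}=\chi_{\lambda_3}\chi_{\lambda_4}$ implies $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. Since $\Theta_k$ is $4d$-free, expanding the fourth power and applying Lemma~\ref{hyp}(a) gives
\[
\Big\|\sum_{\lambda\in\Lambda_k}b_\lambda\chi_\lambda\Big\|_4\le\Big\|\sum_{|m|\le d}|b_{m\cdot\Theta_k}|\,e(m\cdot x)\Big\|_{L^4(\T^{\Theta_k})}\le3^{d/2}\|b\|_2 .
\]
By H\"older's inequality there is $q>2$, depending only on $\rho$, such that
\begin{equation}\label{lambdaq}
\Big\|\sum_{\lambda\in\Lambda_k}b_\lambda\chi_\lambda\Big\|_q\le\rho^{-d/2}\|b\|_2 .
\end{equation}

Say that a character of $\Gamma$ is \emph{present at level $k$} if its components on $n_{d+1},\dots,n_k$ form some $\chi_\lambda$ with $\lambda\in\Lambda_k$. Let $\widetilde\Pi_k$ be the projection onto the span of these characters. It is given by the formula for $\Pi_k$, with $\chi_\lambda$ in place of $e(\lambda\,\cdot)$.

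Insert \eqref{twiddle} into the definition of $\Pi_k$ and expand the exponentials in Taylor series. We find
\[
\Pi_kF=\sum_{\alpha,\alpha'}v^\alpha\,\widetilde\Pi_kT_{\alpha,\alpha'}(v^{\alpha'}F),
\]
where the multi-indices are supported on $d<j<k$. Here $T_{\alpha,\alpha'}$ is the Fourier multiplier on $\Gamma$ with symbol
\[
\prod_j\frac{(2\pi iy_j)^{\alpha_j}(-2\pi iy_j)^{\alpha'_j}}{\alpha_j!\,\alpha'_j!}.
\]
In this symbol, $y_j$ is the number with $|y_j|\le2^{-j}/8$ for which the component of the character on $n_{j+1}$ is $e(y_jn_{j+1})$, and $y_j=0$ if there is no such number. The operators $T_{\alpha,\alpha'}$ do not depend on $k$, and their norms on $L^2$ sum to at most $\exp(2\sum_j2^{-j})$. So it suffices to prove \eqref{finite} for $\widetilde\Pi_k$.

\smallskip
\emph{Step 3: applying the lemma.} By Claim~\ref{tree}, the levels at which a given character is present form at most $3d+1$ maximal intervals. Number them in increasing order. Let $\widetilde\Pi_k^{(i)}$ project onto the characters whose $i$-th interval contains $k$. Then $\widetilde\Pi_k=\sum_{i\le3d+1}\widetilde\Pi_k^{(i)}$.

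Fix $i$. We apply Lemma~\ref{abstract} to the projections $\widetilde\Pi_k^{(i)}$ and the partitions into $k$-intervals, both listed in decreasing order of $k$. The symbol of $\widetilde\Pi_k^{(i)}$ depends only on the components on $n_{d+1},\dots,n_k$. So this operator commutes with multiplication by functions that are constant on $k$-intervals. The product identity holds because each character is selected on an interval of levels.

It remains to check \eqref{rh}. On a $j$-interval, $\widetilde\Pi_j^{(i)}F$ has the form $\sum_{\lambda\in\Lambda_j}b_\lambda\chi_\lambda$, where $\|b\|_2^2$ is at most the mean of $|F|^2$ on that interval. For $k\le j$, the functions $\widetilde\Pi^{(i)}_k\widetilde\Pi_j^{(i)}F$ are the partial sums of this expansion over a nested family of subsets. Thus \eqref{lambdaq} and Lemma~\ref{ck} give \eqref{rh} with $A=O(\rho^{-d/2})$. Summing over $i$ proves \eqref{finite}. \qed

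\section{A Finitistic Theorem}\label{finsec}

\subsection{Concentrating a measure on small boxes}

\begin{lemma}\label{boxes}
Let $\nu$ be a probability measure on $\T^n$ that gives mass $O(r)$ to every ball of radius $r$. Let $c:\Z^n\to\R$ tend to $0$ at infinity, and suppose that $|\widehat\nu-c|\le\epsilon$. Let $a\in\N$. For all large $Z$ there are $y_1,\dots,y_Z\in\supp\nu$ such that the $2Z$ points $\pm ay_i$ are $Z^{-3}$-separated. Moreover, there is a smooth probability density $F$, supported on $\bigcup_i(y_i+[-Z^{-4},Z^{-4}]^n)$, with $|\widehat F-c|\le3\epsilon$.
\end{lemma}

\begin{proof}
Choose the $y_i$ independently with law $\nu$. Separation fails with probability $O(1/Z)$. By Hoeffding's inequality, with probability $1-o(1)$ the mean of the $e(-m\cdot y_i)$ is within $\epsilon$ of $\widehat\nu(m)$ for all $|m|\le Z^5$. Fix a smooth probability density $\psi$ supported on $[-1,1]^n$. Let $F$ be the empirical measure of the $y_i$, convolved with $Z^{4n}\psi(Z^4\,\cdot)$. For $|m|\le Z^5$ we have
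\[
|\widehat F(m)-c(m)|\le2\epsilon+|c(m)|\,|1-\widehat\psi(Z^{-4}m)|=2\epsilon+o(1),
\]
uniformly in $m$. For $|m|>Z^5$, both $\widehat F(m)$ and $c(m)$ are $o(1)$.
\end{proof}

\subsection{The proof of Lemma~\ref{sieve}}
Put $\epsilon=1/a$.

\smallskip
\emph{Step 1: moving close to the grid.} Apply Lemma~\ref{boxes} to Lebesgue measure on $\T$, with $c=1_{\{0\}}$. We obtain a smooth $\epsilon$-uniform density $G$ and a smooth function $g$ with $g(ax)=e(x)$ for $x\in\pm\supp G$. The function $g$ exists because multiplication by $a$ sends the arcs around the points $\pm y_i$ to disjoint arcs. Let $c_0=\max_{0\le l<a}\|g^l\|_A\ge1$. For $P$ as in the lemma and $0\le l<a$,
\[
P\Big(t+\frac l{aM}\Big)=\sum_{j\in\Z}\widehat{g^l}(j)\,P\Big(t+\frac jM\Big).
\]
By Bernstein's inequality, $|P|\ge\|P\|_\infty/2$ at some point of $(M')^{-1}\Z$. Write this point as $t+l/(aM)$, with $t\in(M')^{-1}\Z$ and $\|Mt\|\le\epsilon$. The identity then gives a point $t'\in(M')^{-1}\Z$ with
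\begin{equation}\label{tprime}
\|Mt'\|\le\epsilon,\qquad|P(t')|\ge\|P\|_\infty/(2c_0).
\end{equation}

\emph{Step 2: moving into the arc.} Let $p$ be a large prime. Consider the pairs of residues $\pm b$ with $\|b/p\|\ge\epsilon/10$. Independently put each pair into $B$, into $B'$ or into neither, the first two with probability $\epsilon h/1000$ each. By Hoeffding's inequality there is an outcome in which $B$ and $B'$ are $\epsilon$-uniform and together occupy at most $\epsilon hp/100$ residues.

For each occupied residue $b$, the integer $n_b=\lceil1/(4\|b/p\|)\rceil\le3/\epsilon$ satisfies $\cos(2\pi n_bb/p)\le0$. Hence the polynomial
\[
\prod_b\big(z^{2n_b}-2\cos(2\pi n_bb/p)\,z^{n_b}+1\big)
\]
has non-negative coefficients and vanishes at each $e(b/p)$. Its degree $D$ is at most $0.06hp$, and at least twice the number of occupied residues. Multiply it by $1+z+\dots+z^D$ and normalize. We obtain weights $u_0,\dots,u_{2D}>0$ of sum $1$, with $\sum_iu_ie(ib/p)=0$ for $b\in B\cup B'$.

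For each $l\bmod p$, the invertibility of Vandermonde matrices gives a vector $(v_i^l)_{0\le i\le2D}$ with
\[
\sum_iv_i^l\,e\big((l+i)b/p\big)=1_B(b)\qquad(b\in B\cup B'\cup\{0\}).
\]
As $B$ and $B'$ are symmetric, we may take these vectors real. Choose $c_1\in(0,1)$ with $c_1|v_i^l|\le u_i$ for all $i,l$.

Now choose $l$ such that the points $t'+(l+i)/p$, $0\le i\le2D$, all lie in $I$. Let $\beta$ give them the masses $u_i\pm c_1v_i^l$, with the sign opposite to that of $P(t')$. Then $\beta$ is a probability measure, and it has the required support because $p\mid M$. We have $\widehat\beta=0$ on $B'$ and $\int P\,d\beta=-c_1|P(t')|$. By \eqref{tprime}, we may take $\kappa=c_1/(2c_0)$. \qed

\subsection{The proof of Theorem~\ref{block}}

\emph{Step 1: an exact average.} We construct, for large $n$, a measure $\nu_n$ on
\[
\Big\{x\in\T^n:\frac1n\sum_i\cos2\pi x_i=-\rho'\Big\}
\]
whose Fourier coefficients are uniformly close to $(-\rho')^{|m|}$.

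Let $x_1,\dots,x_n$ be independent, with the Poisson density whose coefficients are $(-\rho')^{|m|}$. By Chebyshev's inequality, with probability $1-o(1)$ we can meet the constraint by replacing the last $\lceil n^{2/3}\rceil$ coordinates with a common value in $[0,1/2]$. Condition on this event and make the replacement. Then apply a uniformly random permutation and independent random signs to the coordinates. Call the resulting law $\nu_n$. Before the permutation the first coordinate has a bounded density, so balls of radius $r$ have mass $O_n(r)$.

The random signs give $\widehat\nu_n(m)=\int\prod_i\cos(2\pi m_ix_i)\,d\nu_n$. For fixed $b$, the joint law of any $b$ coordinates tends in total variation to that of $b$ independent variables with the Poisson density. So if $m$ has at most $b$ nonzero entries, then $\widehat\nu_n(m)=(-\rho')^{|m|}+o(1)$, uniformly in such $m$. For all other $m$ we have $(\rho')^{|m|}\le(\rho')^b$ and $|\widehat\nu_n(m)|\le\xi^b+o(1)$, where
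\[
\xi=\sup_{j\ne0}\E|\cos2\pi jx_1|<1
\]
is computed for the Poisson density. Letting $b\to\infty$, we get $\sup_m|\widehat\nu_n(m)-(-\rho')^{|m|}|\to0$. Fix $n$ for which this supremum is at most $\epsilon/|\Phi|$. Put $n_1=n|\Phi|$, and let $\nu=\nu_n^{\otimes\Phi}$ on $\T^{n_1}$. Then $|\widehat\nu(m)-(-\rho')^{|m|}|\le\epsilon$ for all $m$.

\smallskip
\emph{Step 2: a smooth weight.} Apply Lemma~\ref{boxes} to $\nu$, with $1$ in place of $a$. This gives points $y_i$ and a density $F$ with
\[
|\widehat F(m)-(-\rho')^{|m|}|\le3\epsilon .
\]
The even function $h_\phi(x)=\rho'+\frac1n\sum_i\cos2\pi x_{\phi,i}$ vanishes at all the points $\pm y_i$. Fix an even real smooth function $\zeta$, equal to $1$ on $[-1,1]^{n_1}$ and supported on $[-2,2]^{n_1}$, and put
\[
\widetilde h_\phi(x)=h_\phi(x)\sum_{i,\pm}\zeta\big(Z^4(x\mp y_i)\big).
\]
By separation, $\widetilde h_\phi=h_\phi$ on $\supp F$. Each of the $2Z$ summands is a translate of a dilate of the function $z\mapsto h_\phi(\pm y_i+Z^{-4}z)\zeta(z)$. All derivatives of this function are $O(Z^{-4})$, so the summand has $A$-norm $O(Z^{-4})$. We may therefore fix $Z$ so large that, for every $\phi$,
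\begin{equation}\label{anorm}
\widetilde h_\phi(x)=\sum_mc_{\phi,m}\cos(2\pi m\cdot x),\qquad\sum_m|c_{\phi,m}|\le\eta .
\end{equation}

\emph{Step 3: the frequencies.} Let $p$ be the period of $B$. Write $1_B$, divided by the density of $B$, as $\sum_{u\in p^{-1}\Z}b_ue(ru)$. Then $b_0=1$ and $|b_u|\le\epsilon$ for $u\neq0$. Choose an integer $H\ge2/\eta$ so large that $(\rho')^{H/3}\le\epsilon$ and
\begin{equation}\label{tail}
\sum_u\ \sum_{\max(\|m\|_\infty,|m_0|)>H/3}|\widehat F(m)\widehat G(m_0)b_u|\le\epsilon .
\end{equation}
Put $C=aH^{n_1}$. Enumerate the pairs $(\phi,i)$ by $j=0,\dots,n_1-1$, and set
\[
\theta_{\phi,i}=\phi+H^j/Q,\qquad\gamma=H^{n_1}/Q=1/(aM).
\]
For large $M$, a relation $m\cdot\Theta+m_0\gamma+u=0$ with $\|m\|_\infty,|m_0|<H$ and $u\in p^{-1}\Z$ must be trivial. Indeed, its left side is a rational with denominator bounded independently of $M$, plus a term of size $O(1/M)$. Both parts must vanish, and the second vanishes only when $m=0$ and $m_0=0$. This gives (a).

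Define a non-negative $Q$-periodic weight
\[
W(r)=F(r\Theta)\,G(r\gamma)\sum_ub_ue(ru).
\]
In its Fourier expansion, discard the terms appearing in \eqref{tail}. The remaining terms have distinct frequencies. Let $t\in Q^{-1}\Z$. If $|t|_\Theta\le H/3$, the remaining coefficient at $t$ is $\widehat F(m)$, for an $m$ with $|m|=|t|_\Theta$. Otherwise this coefficient is either zero, or has $(m_0,u)\ne0$, or has $|m|>H/3$, and in each case it is $O(\epsilon)$. Since $|-t|_\Theta=|t|_\Theta$, we conclude that
\begin{equation}\label{weight}
\frac1Q\sum_{0\le r<Q}W(r)e(rt)=(-\rho')^{|t|_\Theta}+O(\epsilon).
\end{equation}
For $t=0$ the error is at most $\epsilon$.

\smallskip
\emph{Step 4: the set $S$.} The weight $W$ is bounded independently of $M$, so $\delta W\le1$ for small $\delta$. Put each residue $r\bmod Q$ into $S$ independently with probability $\delta W(r)$. For large $M$, Hoeffding's inequality gives an outcome with
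\[
\Big|\frac1Q\sum_{0\le r<Q}\big(1_S(r)-\delta W(r)\big)e(rt)\Big|\le\epsilon\delta\qquad\text{for all }t\in Q^{-1}\Z .
\]
With \eqref{weight}, this gives (c) and the density bound in (b). Every $r\in S$ has $W(r)>0$, so $r\in B$, $r\gamma\in\supp G$ and $r\Theta\in\supp F$. In particular, (b) holds. Finally, if $P(t)=\sum_{r\in S}b'_r\cos2\pi rt$, then
\[
\frac1n\sum_iP(\theta_{\phi,i})+\rho'P(0)=\sum_rb'_r\,\widetilde h_\phi(r\Theta)=\sum_mc_{\phi,m}P(m\cdot\Theta).
\]
By \eqref{anorm}, this proves (d). \qed

\end{document}
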